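\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\begin{document}

\title{Conductance Distribution in the Quantum Size Regime
beyond the Two-Level Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive both tails of the distribution of the Kubo conductance $g$ of
isolated rings with a discrete spectrum, keeping all particle--hole
transitions within random matrix theory. Small conductances are a collective
effect. To leading order in the exponent, the probability of a value below $g$
is $\exp[-\beta\kappa(g_*/g)^2]$, where $g_*$ is the typical scale and
$\beta=1,2$ is the symmetry index. The universal constant $\kappa$ is given by
a convex variational problem and obeys $0.176<\kappa<0.233$. At large $g$ we
obtain the exact amplitude of the known law $P(g)\sim g^{-(4+\beta)/3}$.
Contrary to an earlier proposal, a weak Aharonov--Bohm flux does not turn
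$g^{-5/3}$ directly into $g^{-2}$. A third universal law, $P(g)\sim g^{-4}$,
lies between them, and the amplitude of the $g^{-2}$ tail is proportional to
the flux rather than to its inverse.
\end{abstract}

\maketitle

Interference makes the conductance $g$ of a small metallic sample a random
quantity. For a good metal with wide leads the fluctuations are small compared
with the Drude value $g_0$ \cite{UCF}. The distribution $P(g)$ becomes very
broad once individual levels are resolved. This happens when
$\delta=\max\{\gamma,\omega,T\}\ll1$, where $\gamma$ is the level width,
$\omega$ the frequency and $T$ the temperature (we set $e$, $\hbar$ and the
mean level spacing equal to one). Prigodin, Efetov and Iida \cite{PEI} found a
power-law distribution for a grain between two point contacts. Kamenev and
Gefen \cite{KG} treated isolated rings with a fixed number of electrons and
obtained
\begin{equation}
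P(g)\sim(\gamma g_0)^{(1+\beta)/3}g^{-(4+\beta)/3},\qquad
\gamma g_0\ll g\ll\gamma g_0/\delta^3 ,
\label{old}
\end{equation}
with $\beta=1$ in the orthogonal ensemble (GOE) and $\beta=2$ in the unitary
one (GUE). They kept the two levels adjacent to the Fermi energy and used the
Wigner surmise for their spacing.

Two problems were left open in Ref.~\cite{KG}. The first is the region
$g\ll\gamma g_0$, where no single pair of levels dominates. There it was argued
only that $P(g)$ vanishes faster than any power. The second is the fate of
Eq.~(\ref{old}) in a static flux $\overline\Phi$ that is weak,
$\phi\equiv\overline\Phi\sqrt{g_0/\pi}\ll1$. On the assumption, stated there to
be unproven, that current matrix elements remain independent of the levels, the
GOE law was predicted to give way to
\begin{equation}
P(g)\sim\phi^{-1}\gamma g_0\,g^{-2},\qquad g\gg\gamma g_0/\phi^3 .
\label{oldcross}
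\end{equation}
We know of no later improvement on either point. Related results concern the
mean conductance \cite{KRBG}, or quantities attached to one level, such as its
current and curvature \cite{KB} or its fidelity susceptibility \cite{SMKZ}.

Here we treat both problems, keeping all levels. We first confirm the exponent
in Eq.~(\ref{old}) and find the exact amplitude. We then derive the small-$g$
tail, Eq.~(\ref{small}). Finally we show that Eq.~(\ref{oldcross}) is incorrect
and replace it by Eq.~(\ref{cross}). All results are derived for integrated
probabilities, and powers of $P(g)$ are quoted in that sense. The sign $\simeq$
means that the ratio of the two sides tends to one, and $C$ denotes various
constants.

Give the last occupied level the label $0$. At $T=0$ and fixed particle number
the dissipative conductance of a ring is \cite{TB,KRBG,KG}
\begin{gather}
g=g_*X,\qquad g_*=\frac{2\gamma g_0}{\pi},\qquad
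X=\sum_{m\le0<n}\xi_{nm}K(\epsilon_n-\epsilon_m),
\label{kubo}\\
K(r)=\frac1{2r}\sum_\pm\frac1{\gamma^2+(r\pm\omega)^2},
\nonumber
\end{gather}
where $\xi_{nm}=\pi|I_{nm}|^2/g_0$ and $I_{nm}$ are matrix elements of the
current. By the \emph{discrete limit} we mean $K(r)=r^{-3}$, that is,
$\delta\to0$ at fixed $X$.

In the GOE and GUE the $I_{nm}$ are Gaussian, with $\beta$ real components, and
independent of each other and of the levels. Thus $\beta\xi_{nm}$ is a $\chi^2$
variable with $\beta$ degrees of freedom. As in Ref.~\cite{KG}, the last
occupied level is a randomly chosen member of an infinite Wigner--Dyson
sequence. We put $\epsilon_0=0$ and use three standard properties of this
sequence \cite{Mehta}.
\begin{itemize}
\item It is the $N\to\infty$ limit of the circular ensemble. There
$\epsilon_{j+N}=\epsilon_j+N$, and the density on the simplex
$0<\epsilon_1<\dots<\epsilon_{N-1}<N$ is proportional to $e^{-\beta U/2}$, with
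\[
U=-2\sum_{i<j}\ln\sin\frac{\pi(\epsilon_j-\epsilon_i)}N .
\]
The sum runs over any $N$ consecutive labels.
\item The densities $R_2(0,y)$ and $R_3(0,y,z)$ of one and of two further levels
are bounded uniformly in $N$ and converge locally uniformly. Their limits tend
to $1$ when all separations grow.
\item For $N=\infty$ the spacing density is $p(s)\simeq\beta\pi^2s^\beta/6$ at
small $s$, and $R_3(0,y,z)\le Cz^2$ for $0<y<z$.
\end{itemize}

We begin with large $g$ in the discrete limit. Write
$X=\xi_{10}/\epsilon_1^3+Y$ and $\nu=(1+\beta)/3$. The first term exceeds a
large $x$ with probability
$\simeq\beta\pi^2\langle\xi^\nu\rangle x^{-\nu}/[6(1+\beta)]$. Every transition
in $Y$ passes over a third level, so
\[
\langle Y\rangle\le2\iint_{0<y<z}R_3(0,y,z)\,z^{-3}\,dy\,dz<\infty .
\]
Hence $\Prob(Y>\eta x)=o(1/x)$ for each $\eta>0$, which is negligible because
$\nu\le1$. Now $X>x$ requires $Y>\eta x$ or $\xi_{10}/\epsilon_1^3>(1-\eta)x$,
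and it follows from $\xi_{10}/\epsilon_1^3>x$. Letting $\eta\to0$ we get
\begin{equation}
\Prob(X>x)\simeq C_\beta\,x^{-(1+\beta)/3},\qquad
C_1=\frac{2^{2/3}\pi^{3/2}\,\Gamma(1/6)}{72},\qquad C_2=\frac{\pi^2}9 .
\label{large}
\end{equation}
These amplitudes are $\pi/3$ and $\pi^4/96$ times those of Ref.~\cite{KG}.

We turn to small $g$. Here we use only that $K$ is positive and continuous for
$r>0$, that $r^3K(r)$ is bounded, and that $r^3K(r)\to1$ at large $r$. This
covers the discrete limit and also any fixed $\gamma>0$ and $\omega$. Averaging
over the matrix elements gives
\begin{equation}
F(\ell)\equiv\langle e^{-\beta\ell^3X/2}\rangle=\langle e^{-\beta V/2}\rangle,
\qquad V=\sum_{m\le0<n}\ln[1+\ell^3K(\epsilon_n-\epsilon_m)] .
\label{laplace}
\end{equation}
Thus $V$ is an additional repulsion between filled and empty levels. At large
$\ell$ it is of order $\ell^2$. The cost of deforming the spectrum over $\ell$
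spacings is of the same order \cite{Dyson}, so both must be kept.

Let level number $\ell u$ move to the energy $\ell t(u)$, and define
\begin{gather}
J[t]=\iint_{\mathbb R^2}\psi(D)\,du\,dv
+\iint_{u<0<v}W\big(t(v)-t(u)\big)\,du\,dv ,
\label{J}\\
D=\frac{t(v)-t(u)}{v-u},\qquad \psi(D)=D-1-\ln D,\qquad W(r)=\ln(1+r^{-3}).
\nonumber
\end{gather}
Both $\psi$ and $W$ are nonnegative and convex; indeed
$W''=(3+12r^3)/[r(1+r^3)]^2$. Let $J_*$ be the infimum of $J$ over all
nondecreasing $t$. We shall prove that
\begin{equation}
-\ln F(\ell)\simeq\tfrac12\beta J_*\ell^2,\qquad\ell\to\infty .
\label{free}
\end{equation}
The proof rests on the convexity of $U$ in the ordered levels, a property
exploited for other purposes in Ref.~\cite{convex}.

Let $F_N$ be the average (\ref{laplace}) in the circular ensemble, with $V$
restricted to levels in $(-N/2,N/2]$. Pairs separated by more than $L$
contribute $O(\ell^3/L)$ to $\langle V\rangle$, uniformly in $N$, so
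$F_N\to F$. We may therefore let an even $N\ge\ell^2$ grow with $\ell$ so fast
that $\ln F_N-\ln F\to0$ and $R_2(0,\ell u),R_3(0,\ell u,\ell v)\to1$ for
distinct nonzero $u,v$. The number of levels between $0$ and $\ell u$ then has
mean $\simeq\ell|u|$ and variance $o(\ell^2)$, so that
\begin{equation}
\epsilon_{\lceil\ell u\rceil}/\ell\to u\quad\text{in probability}.
\label{lln}
\end{equation}
For two points $y,\epsilon$ of the simplex put
\begin{equation}
B(y,\epsilon)\equiv U(y)-U(\epsilon)-\nabla U(\epsilon)\cdot(y-\epsilon)
=2\sum_{i<j}\psi\Big(\frac{y_j-y_i}{\epsilon_j-\epsilon_i}\Big)+B' .
\label{B}
\end{equation}
The sum comes from the pair potential $-2\ln r$, and $B'$ from the remainder
$-2\ln[\sin(\pi r/N)/r]$. The second derivative of this remainder is
nonnegative on $(0,N)$, so $B'\ge0$. It is $O(N^{-2})$ for $r\le3N/4$.

To bound $-\ln F$ from below we use an argument of Bobkov and Ledoux \cite{BL}.
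Let $Q(\epsilon)=\inf_y[B(y,\epsilon)+V(y)]\ge0$. If
$\epsilon=(1-\tau)z+\tau y$ with $0<\tau<1$, convexity gives
$U(z)\ge U(\epsilon)+\nabla U(\epsilon)\cdot(z-\epsilon)$, and therefore
\[
(1-\tau)U(z)+\tau[U(y)+V(y)]\ge U(\epsilon)+\tau Q(\epsilon).
\]
The Pr\'ekopa--Leindler inequality \cite{PL} turns this into
$F_N^{\,\tau}\le\langle e^{-\tau\beta Q/2}\rangle$. In the limit $\tau\to0$,
\begin{equation}
-\ln F_N\ge\tfrac12\beta\langle Q\rangle .
\label{PLbound}
\end{equation}

Any sequence $\ell\to\infty$ has a subsequence along which (\ref{lln}) holds
almost surely for all rational $u$, and hence by monotonicity for all $u$. Fix
such a realization with $\liminf Q/\ell^2<\infty$, and pass to a subsequence
attaining this limit. Choose $y$ with $B+V\le Q+1$, and set
$t_\ell(u)=y_{\lceil\ell u\rceil}/\ell$. These functions are nondecreasing and
vanish at $0$. They are locally bounded: if $t_\ell(L)\to\infty$, the pairs with
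$-\ell<i<0$ and $L\ell<j<(L+1)\ell$ would force $B/\ell^2\to\infty$, and
similarly on the negative side. By Helly's theorem a further subsequence
converges pointwise to a nondecreasing $t$.

The sums in Eqs.~(\ref{B}) and (\ref{laplace}), divided by $\ell^2$, are
integrals over $u,v$ of nonnegative step functions. Fatou's lemma applied to the
first sum shows that $D>0$ almost everywhere. Both step functions then converge
almost everywhere to the integrands of Eq.~(\ref{J}), and so
$\liminf Q/\ell^2\ge J[t]\ge J_*$. Using Fatou's lemma once more, for the
average in Eq.~(\ref{PLbound}), we obtain the lower bound in Eq.~(\ref{free}).

For the upper bound, call $t$ \emph{regular} if it is smooth, $t'>0$, $t(0)=0$,
and $t(u)=u$ for large $|u|$. In the integral for $F_N$ change variables to
$y_j=\ell t(\epsilon_j/\ell)$, with the levels taken in $(-N/2,N/2]$. Write
$t_j'=t'(\epsilon_j/\ell)$. Jensen's inequality gives
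\[
-\ln F_N\le\tfrac12\beta\langle U(y)-U(\epsilon)+V(y)\rangle
-\Big\langle\sum_{j\ne0}\ln t_j'\Big\rangle .
\]
The density vanishes on the boundary of the simplex, so integration by parts
gives $\frac12\beta\langle\nabla U(\epsilon)\cdot(y-\epsilon)\rangle
=\langle\sum_{j\ne0}(t_j'-1)\rangle$. Hence
\begin{equation}
-\ln F_N\le\tfrac12\beta\langle B(y,\epsilon)+V(y)\rangle
+\Big\langle\sum_{j\ne0}\psi(t_j')\Big\rangle .
\label{jensen}
\end{equation}
The last term is $O(\ell)$, and so is the contribution of the pairs containing
level $0$. On average $O(\ell N)$ pairs change their separation, each by
$O(\ell)$, and these separations are below $3N/4$. Therefore
$\langle B'\rangle=O(\ell^3/N)=O(\ell)$. The rest of $\langle B+V\rangle/\ell^2$
consists of two integrals with weight $R_3(0,\ell u,\ell v)$. Their integrands
are dominated by the integrable functions $C\psi(D)$ and
$C\ln[1+C(v-u)^{-3}]$, the latter on $u<0<v$, so their sum tends to $J[t]$.

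It remains to show that regular functions approach the infimum $J_*$. Take any
$t$ with $J[t]<\infty$ and modify $w(u)=t(u)-u$ in four steps.
\begin{itemize}
\item Replace $w$ by $(1-\eta)w$. By convexity $J$ grows by at most $O(\eta)$,
and now $D\ge\eta$. The later steps keep $D\ge\eta/2$, and in each of them $D$
converges almost everywhere. The $W$ term therefore converges by domination, and
only the $\psi$ term needs attention.
\item Clip $w$ at $\pm L$, with $L\to\infty$. This moves $D$ towards $1$ and
cannot increase $\psi(D)$.
\item Convolve $w$ with a narrow smooth bump and subtract $w(0)$. The $\psi$ term
is convex and translation invariant, so it does not increase. Now $w$ and $w'$
are bounded. Hence $\psi(D)$ is comparable to $(D-1)^2$, and
$D-1\in L^2(\mathbb R^2)$.
\item Multiply $w$ by a cutoff $\chi(u)$, a fixed smooth function of
$\ln|u|/\ln L$ that falls from $1$ at $|u|=L$ to $0$ at $|u|=L^2$. Then $D-1$
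becomes $\chi(v)(D-1)+w(u)[\chi(v)-\chi(u)]/(v-u)$. As $L\to\infty$ the second
term tends to zero uniformly, and its squared $L^2$ norm is $O(1/\ln L)$. So
$D-1$ converges in $L^2$, and the $\psi$ term converges.
\end{itemize}
This completes the proof of Eq.~(\ref{free}).

De Bruijn's Tauberian theorem \cite{BGT} converts Eq.~(\ref{free}) into our
first main result,
\begin{equation}
\ln\Prob(g<G)\simeq-\beta\kappa\Big(\frac{2\gamma g_0}{\pi G}\Big)^2,\qquad
\kappa=\frac2{27}J_*^3,\qquad G\to0 .
\label{small}
\end{equation}
The same constant $\kappa$ serves both symmetry classes and all $\gamma$ and
$\omega$. About $g_*/G$ levels take part in the fluctuation. In a real ring one
expects Eq.~(\ref{small}) to apply while they span less than the Thouless
energy.

We have no closed form for $J_*$, but it can be bracketed. For a lower bound,
drop the pairs with $uv>0$ in Eq.~(\ref{J}) and minimize for each remaining pair
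separately:
\[
J_*\ge\int_0^\infty r\,m(r)\,dr,\qquad m(r)=\min_{y>0}\,[2\psi(y/r)+W(y)] .
\]
The minimum lies at $y-r=3y/(5+2y^3)$, and $m'(r)=-2(y-r)/r^2$. Since
$0\le m\le W$, integration by parts leaves no boundary terms. As $y-r$ vanishes
at both ends, $dr$ may then be replaced by $dy$:
\[
J_*\ge\int_0^\infty(y-r)\,dr=\int_0^\infty\frac{3y\,dy}{5+2y^3}
=\Big(\frac25\Big)^{1/3}\frac\pi{\sqrt3}>1.336 .
\]

For an upper bound, take the $t$ that produces the level density $n(E)=0$ for
$|E|<1/6$, $n=13/12$ for $1/6<|E|<13/6$, and $n=1$ beyond. Evaluate the first
term of Eq.~(\ref{J}) on the square $|u|,|v|<L$ and let $L\to\infty$. The
integral of $D-1$ tends to zero, and that of $-\ln D$ tends to
$-\iint\ln|E-E'|\,[n(E)-1][n(E')-1]\,dE\,dE'$. Integrating both terms by parts
in each variable, we find
\begin{gather*}
144\,J[t]=169\,Z(\tfrac13)-26\,Z(\tfrac73)+Z(\tfrac{13}3)-104\ln2,\\
Z(r)=\int_r^\infty(y-r)W(y)\,dy-r^2\ln r .
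\end{gather*}
The integral in $Z$ equals
$\pi(1-2r)/\sqrt3+r^2(9-6\ln r)/4+r^5/20-\dots$ for $r<1$, and
$1/(2r)-1/(40r^4)+1/(168r^7)-\dots$ for $r>1$; both series alternate. The three
values of $Z$ are $1.15997$, $-4.39961$ and $-27.41924$, so $J[t]<1.465$. Thus
\begin{equation}
0.176<\kappa<0.233 .
\label{kappa}
\end{equation}
A rigid spectrum, $t(u)=u$, would give $J=\pi/\sqrt3$ and $\kappa=0.442$. The
displacement of the levels roughly halves the exponent.

We now consider a weak flux, in the discrete limit. The standard model
\cite{PM,DM} is
\begin{equation}
H=S+i\phi A,\qquad I=\partial H/\partial\overline\Phi=i\sqrt{g_0/\pi}\,A,\qquad
\xi_{nm}=|\langle n|A|m\rangle|^2 .
\label{model}
\end{equation}
Here $S$ is a GOE matrix of even size $N\ge4$, with off-diagonal variance
$\sigma^2=N/\pi^2$. The matrix $A$ is real and antisymmetric, with independent
standard Gaussian entries above the diagonal. The number of electrons lies
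between $2$ and $N-2$ and is chosen independently of $H$. The same operator $A$
carries the current and splits close levels, so matrix elements and levels are
correlated. Kamenev and Braun \cite{KB} noted this for level curvatures.

We keep $N$ fixed but arbitrary, and take it large only in the final
coefficients. At zero flux, let the two levels at the Fermi energy be
$E\pm s/2$, and let the others be $\lambda_k$. Their joint density is
$s\,f(s,E,\lambda)$ with $f$ continuous. Define
\[
\alpha=\int f(0,E,\lambda)\,dE\,d\lambda,\qquad
\alpha'=\int f(0,E,\lambda)\sum_k\frac{dE\,d\lambda}{(E-\lambda_k)^2}.
\]
Both are finite, because the $s$ dependence of $f$ is the factor
$e^{-s^2/8\sigma^2}\prod_k|(E-\lambda_k)^2-s^2/4|$. Let $N$ be large and the
filling spread uniformly over many levels near the band center. Expanding this
factor then gives $R_2(0,s)=\alpha s-\alpha's^3/4+\dots$, and the known GOE
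series $\pi^2s/6-\pi^4s^3/60+\dots$ \cite{Mehta} yields $\alpha=\pi^2/6$ and
$\alpha'=\pi^4/15$.

Our second main result is that, for $\phi\to0$ and $x\to\infty$,
\begin{equation}
\Prob(X>x)\simeq
\begin{cases}
\alpha\,\phi^2\,\Psi(\phi^3x), & \phi^4x\to0,\\[1ex]
\dfrac{16\,\alpha'}{9\sqrt{2\pi}}\,\dfrac\phi x, & \phi^4x\to\infty .
\end{cases}
\label{cross}
\end{equation}
The scaling function does not depend on $N$. With $\theta$ the unit step and $a$
a standard Gaussian variable, it is
\begin{equation}
\Psi(y)=4\Big\langle a^2\int_0^\infty q\,
\theta\big(q^2-8y|a|(1+q^2)^{5/2}\big)\,dq\Big\rangle
\simeq
\begin{cases}
\tfrac12\langle|a|^{4/3}\rangle\,y^{-2/3}, & y\to0,\\[1ex]
\dfrac{y^{-3}}{36036\sqrt{2\pi}}, & y\to\infty .
\end{cases}
\label{Psi}
\end{equation}
The first limit comes from large $q$ and reproduces Eq.~(\ref{large}) for
$\beta=1$. The second comes from small $a$, with
$\int_0^\infty q^7(1+q^2)^{-15/2}dq=16/3003$. It is the law $P(g)\sim g^{-4}$.

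The derivation starts from a bound valid for every sample. Let
$r=\epsilon_1-\epsilon_0$ be the Fermi gap of $H$ and $\bar\epsilon$ its
midpoint. Let $d=\min(\epsilon_2-\epsilon_0,\epsilon_1-\epsilon_{-1})$ be the
next excitation energy, and put $|A|^2=\sum_{i<j}A_{ij}^2\ge\|A\|^2$. The matrix
$H^*=H-2i\phi A$ has eigenvalues $\epsilon_k$ and the conjugate eigenvectors
$|k^*\rangle$. Therefore
\begin{gather*}
-2i\phi\langle0|A|1\rangle
=\sum_k(\epsilon_k-\bar\epsilon)\langle0|k^*\rangle\langle k^*|1\rangle,\\
(\epsilon_n-\epsilon_k)\langle k^*|n\rangle=2i\phi\langle k^*|A|n\rangle .
\end{gather*}
By the Cauchy--Schwarz inequality, the terms with
$|\epsilon_k-\bar\epsilon|\le3r/2$ add up to at most $3r/2$ in modulus. Every
other level is at least $d/2$ away from both $\epsilon_0$ and $\epsilon_1$. By
the second identity those terms add up to at most $8\phi^2|A|^2/d$. Thus
\begin{equation}
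|\langle0|A|1\rangle|\le\frac r\phi+\frac{4\phi|A|^2}d,\qquad
X\le\frac2{\phi^2r}+\frac{32\phi^2|A|^4}{d^2r^3}+\frac{|A|^2}{d^3},
\label{rule}
\end{equation}
where the last term bounds all the other transitions. A transition across a gap
$r\ll\phi$ is nearly forbidden, which is why Eq.~(\ref{oldcross}) fails.

Suppose first that $\phi^3x$ is bounded away from zero. We must exclude clusters
of three levels and large $|A|$. The joint density of the ordered levels of $H$
is \cite{PM}
\[
c_\phi\,e^{-\sum\epsilon_k^2/4\sigma^2}\prod_{i<j}(\epsilon_j-\epsilon_i)\,
\operatorname{Pf}\big[\operatorname{erf}\big(\mu(\epsilon_j-\epsilon_i)\big)\big],
\qquad \mu^2=\frac{\phi^{-2}-\sigma^{-2}}8 ,
\]
with $c_\phi$ bounded as $\phi\to0$. The Pfaffian vanishes at $r=0$ and has
derivatives of order $1/\phi$, so it is $O(r/\phi)$. The product contains the
factor $r(d-r)d\le rd^2$. Weighting the ensemble by $e^{|A|^2/4}$ only replaces
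$\phi$ by $\sqrt2\phi$ in the law of $H$, up to a constant factor. Hence, for
every $L\ge0$, the density of the levels on the event $|A|\ge L$ is at most
\begin{equation}
C\phi^{-1}r^2d^2\exp\Big(-\frac{L^2}4-\sum_k\frac{\epsilon_k^2}{8\sigma^2}\Big).
\label{dens}
\end{equation}

If $X>x$, one of the three terms in Eq.~(\ref{rule}) exceeds $x/3$. Integrate
(\ref{dens}) over each of these events and sum over the shells $L\le|A|<L+1$.
The results are $O(\phi^{-7}x^{-3})$, $O(\phi/x)$ and
$O(\phi^{-1}x^{-2})=o(\phi/x)$. In the second, the factor $d^2$ cancels the
$d^{-2}$ from the integration over $r$. The same convergent integrals show that
samples with $d<1/L$, $|A|>L$ or $\max|\epsilon_k|>L$ contribute a fraction of
$\phi^{-7}x^{-3}+\phi/x$ that vanishes as $L\to\infty$. This sum has the order of
the right-hand side of Eq.~(\ref{cross}). We may therefore discard such samples
and send $L\to\infty$ at the end.

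In the remaining samples $X>x$ forces $r\to0$, so $S$ has an isolated close pair
at the Fermi energy. Use the eigenbasis of $S$, rotated by a random angle within
the pair. The law of $A$ is unchanged. In terms of Pauli matrices
$\boldsymbol\tau$, the $2\times2$ blocks of $S$ and $iA$ are
$E+\rho_x\tau_x+\rho_z\tau_z$ and $a\tau_y$. Since $s=2|\rho|$, the density of
$(\rho_x,\rho_z,E,\lambda)$ is $(2/\pi)f(2|\rho|,E,\lambda)$.

Project the two basis vectors of the pair onto the corresponding invariant
subspace of $H$, and orthonormalize them symmetrically. This gives an $N\times2$
matrix $\Omega$, analytic in all the parameters \cite{Kato}, which is complex
conjugated when $\phi\to-\phi$. Let $\mathbf h\cdot\boldsymbol\tau$ and
$\mathbf j\cdot\boldsymbol\tau$ be the traceless parts of
$\Omega^\dagger H\Omega$ and $\Omega^\dagger iA\Omega$. Then $h_x,h_z$ are even
in $\phi$ and $h_y$ is odd. Second-order perturbation theory gives
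\begin{gather*}
h_{x,z}=\rho_{x,z}+\phi^2\Lambda_{x,z}+O(\phi^2|\rho|+\phi^4),\qquad
h_y=\phi a+O(\phi^3),\\
\Lambda_x=\sum_k\frac{A_{0k}A_{1k}}{E-\lambda_k},\qquad
\Lambda_z=\sum_k\frac{A_{0k}^2-A_{1k}^2}{2(E-\lambda_k)} ,
\end{gather*}
where $A_{0k},A_{1k}$ couple the two basis vectors to the other levels of $S$.
By analyticity these expansions may be differentiated.

The matrices $\Omega^\dagger iA\Omega$ and
$\partial_\phi(\Omega^\dagger H\Omega)$ differ by the commutator
$[\Omega^\dagger H\Omega,\Omega^\dagger\partial_\phi\Omega]=O(|\mathbf h|)$.
Since $r=2|\mathbf h|$, we obtain
\begin{equation}
\mathbf j=\Big(2\phi\Lambda_x,\frac{h_y}\phi,2\phi\Lambda_z\Big)
+O(\phi^2+|\mathbf h|),\qquad
X=\frac{|\mathbf j\times\mathbf h|^2}{8|\mathbf h|^5}+O(1).
\label{j}
\end{equation}
The map $(\rho_x,a,\rho_z)\mapsto(h_x,h_y/\phi,h_z)$ differs from the identity by
$O(\phi^2)$, and so do its derivatives. Given the other entries of $A$, the
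variables $(\mathbf h,E,\lambda)$ thus have the density
\begin{equation}
[1+o(1)]\,\frac2\pi\,f(0,E,\lambda)\,
\frac{e^{-h_y^2/2\phi^2}}{\sqrt{2\pi}\,\phi}.
\label{hdens}
\end{equation}
By Eq.~(\ref{rule}), $X>x$ implies
$|\mathbf h|\le C\max\{(\phi^2x)^{-1},(\phi^2/x)^{1/3}\}$. The rescaled vector
$\mathbf b$ used below is therefore bounded, and limits may be taken under the
integral.

For $\phi^4x\to0$ put $\mathbf h=\mathbf b/(\phi^2x)$ and $y=\phi^3x$. Then
$y\,\mathbf j\to(0,b_y,0)$, and the condition $X>x$ becomes
$b_y^2(b_x^2+b_z^2)>8|\mathbf b|^5$. Integrating (\ref{hdens}) over this region,
with $b_y=ya$ and $b_x^2+b_z^2=q^2b_y^2$, gives the first line of
Eq.~(\ref{cross}).

For $\phi^4x\to\infty$ put $\mathbf h=(\phi^2/x)^{1/3}\mathbf b$. Then
$\mathbf j/\phi\to2\boldsymbol\Lambda$, where
$\boldsymbol\Lambda=(\Lambda_x,0,\Lambda_z)$. The condition becomes
$2|\mathbf b|^5<|\boldsymbol\Lambda\times\mathbf b|^2$, which defines a region of
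volume $4\pi|\boldsymbol\Lambda|^2/9$. The average of $|\boldsymbol\Lambda|^2$
over $A$ is $2\sum_k(E-\lambda_k)^{-2}$, and the second line follows.

There remains the case $\phi^3x\to0$. Since $X\le|A|^2/r^3$ and
$|r-s|\le2\phi|A|$, the event $X>x$ requires $x^{1/3}s<|A|^{2/3}+2|A|$. At fixed
$x^{1/3}s$ the flux is negligible compared with $s$, and $Xs^3\to a^2$. Dominated
convergence gives
$\Prob(X>x)\simeq\frac12\alpha\langle|a|^{4/3}\rangle x^{-2/3}$. This agrees with
Eq.~(\ref{Psi}) and completes the proof of Eq.~(\ref{cross}).

The three regimes are collected in Table~\ref{tab}. The $g^{-2}$ law sets in at
$g\sim g_*/\phi^4$ rather than at $g_*/\phi^3$, and its amplitude is smaller than
in Eq.~(\ref{oldcross}) by a factor of order $\phi^2$. It is due entirely to
virtual transitions to the other levels, through $\boldsymbol\Lambda$, so a
two-level model misses it. At nonzero $\delta$ one expects each law to survive
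while the relevant gap exceeds $\delta$. The $g^{-4}$ law should then appear for
$\delta\ll\phi$, and extend over its whole range for $\delta\ll\phi^2$.

In summary, we have determined both tails of the conductance distribution of
isolated rings with all levels included. In the GOE and GUE the large-$g$ tail is
Eq.~(\ref{large}). The small-$g$ tail is the essential singularity (\ref{small}),
whose constant is characterized exactly and bounded by Eq.~(\ref{kappa}). In a
weak flux the large-$g$ exponent takes the successive values $5/3$, $4$ and $2$.
This last result holds for every fixed matrix size; we have not shown that its
error terms are uniform in the size. The shape of $P(g)$ near its maximum remains
open.

\begin{table}
\caption{Large conductances, $g=g_*x$, in a weak flux $\phi\ll1$, with the
large-$N$ values of $\alpha$ and $\alpha'$. The last column is the order of the
Fermi gap in the samples that dominate.}
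\label{tab}
\begin{tabular}{|c||c|c|c|}
\hline
range & $\Prob(X>x)$ & $P(g)\propto$ & gap \\ \hline\hline
$1\ll x\ll\phi^{-3}$ & $C_1\,x^{-2/3}$ & $g^{-5/3}$ & $x^{-1/3}$ \\ \hline
$\phi^{-3}\ll x\ll\phi^{-4}$ &
$\pi^2\phi^{-7}x^{-3}/(216216\sqrt{2\pi})$ & $g^{-4}$ & $(\phi^2x)^{-1}$ \\ \hline
$\phi^{-4}\ll x$ &
$16\pi^4\phi\,x^{-1}/(135\sqrt{2\pi})$ & $g^{-2}$ & $(\phi^2/x)^{1/3}$ \\ \hline
\end{tabular}
\end{table}

\end{document}
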